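\documentclass[acmsmall,nonacm,10pt]{acmart}

\usepackage{booktabs}
\usepackage{amsmath}
\usepackage{stmaryrd}
\usepackage{mathrsfs}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lang}{\mathscr{L}}
\newcommand{\FL}{\mathcal{L}}
\newcommand{\Bp}{\mathbb{B}^{+}}
\newcommand{\DNF}{\mathrm{DNF}}
\newcommand{\ABW}{\mathit{ABW}_{\!\A}}
\newcommand{\NBW}{\mathit{NBW}_{\!\A}}
\newcommand{\RLTLp}{\mathit{RLTL}^{+}_{\A}}
\newcommand{\AEl}{\textrm{\AE}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\Null}{\mathit{Null}}
\newcommand{\All}{\mathit{All}}
\newcommand{\Owe}{\mathit{Owe}}
\newcommand{\Rest}{\mathit{Rest}}
\newcommand{\Next}{\mathbf{X}}
\newcommand{\Until}{\mathrel{\mathbf{U}}}
\newcommand{\Release}{\mathrel{\mathbf{R}}}
\newcommand{\eimpl}{\mathrel{{\diamond}\!{\shortrightarrow}}}
\newcommand{\uimpl}{\mathrel{{\scriptstyle\square}\!{\shortrightarrow}}}
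\newcommand{\wcl}[1]{\{#1\}}
\newcommand{\nwcl}[1]{{!}\{#1\}}
\newcommand{\eps}{(\hspace{-.12em})}
\newcommand{\ite}[3]{(#1\,?\,#2:#3)}
\newcommand{\IFF}{\Leftrightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{$\omega$-Regularity Modulo Theories: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symbolic B\"uchi automata read infinite words over a possibly infinite
alphabet, which they access through the predicates of an effective Boolean
algebra $\A$. Veanes, Ball, Ebner and Saarikivi showed that $\RLTLp$, a
positive temporal logic with extended regular expressions, defines exactly the
languages of these automata, and that the symbolic derivatives of a formula
form an alternating automaton for it. Their proof passes to a finite alphabet
and builds on theorems of Vardi, of Miyano and Hayashi, and of B\"uchi and
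McNaughton.

We prove both statements directly, assuming only K\"onig's lemma. There are two
simplifications: (1) one lemma about runs settles until, release, both suffix
implications and both weak closures, each of which becomes a row of a table;
(2) alternation elimination is proved correct without memoryless runs, by
choosing fresh runs at every breakpoint. No minterms are used.
\end{abstract}

\maketitle

\section{Introduction}

The classical connection between temporal logic and $\omega$-regular languages
rests on three translations:
\begin{itemize}
\item from \emph{formulas} to alternating B\"uchi automata \cite{MSS88,Vardi96};
\item from \emph{alternating} to nondeterministic B\"uchi automata \cite{MH84};
\item from \emph{nondeterministic} automata to $\omega$-regular expressions
  \cite{Buchi62,McN66}.
\end{itemize}
All three are stated for finite alphabets. In a symbolic automaton \cite{DV21}
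the alphabet may be infinite, and transitions test letters with predicates from
a Boolean algebra $\A$.

Veanes, Ball, Ebner and Saarikivi \cite{VBES23} carried the three translations
over to this setting. Their logic $\RLTLp$ adds suffix implications, weak
closures and $\omega$-closure of extended regular expressions to positive
linear temporal logic (LTL). Their main result \cite[Theorem~6]{VBES23} says
that $\RLTLp$ defines exactly the languages of B\"uchi automata modulo $\A$,
and that the derivatives of a formula $\phi$ form an alternating automaton
$\M_\phi$ with the language of $\phi$. The proof imports the three classical
theorems, partitioning the alphabet into minterms to make them applicable. It
then extends Vardi's induction, with a limit argument for each suffix
implication and a separate treatment of the closures.

\subsection{Spines and restarts}

Consider what $\M_\phi$ does on one fixed word. In state $\varphi\Until\psi$ it
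may \emph{exit} by checking $\psi$, or \emph{continue} by checking $\varphi$
and staying where it is. In state $R\uimpl\psi$ it cannot exit. It continues by
checking $\psi$ if the current letter matches $R$, and by replacing $R$ with its
derivative. In both cases the word determines a sequence of states
$q_0,q_1,\ldots$, which we call a \emph{spine}, whose transitions have the form
\[
q_i\;\longmapsto\; e_i\lor(c_i\land q_{i+1}).
\]
An accepting run either takes an exit or follows the spine forever. Six
operators have this form, and for each of them these two alternatives spell out
its semantics.

The second idea concerns alternation elimination. The usual proof first
rearranges an accepting run so that equally labelled nodes at the same depth
have equal subtrees, and then simulates this one run forever. Neither step is
needed. It is enough to follow \emph{arbitrary} accepting runs until all their
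branches have met an accepting state, discard them, and \emph{restart} with new
ones.

\subsection{Contributions and Overview}

The logic, the constructions and the theorem are those of \cite{VBES23}. Our
contribution is the proof, which consists of:
\begin{itemize}
\item the spine lemma, valid in every alternating B\"uchi automaton
  (Section~\ref{sec:abw});
\item a proof by restarts that the alternation elimination algorithm of
  \cite{VBES23} is correct (Section~\ref{sec:ae});
\item a structural induction whose six main cases are read off a table, and the
  textbook recursion from automata to expressions (Section~\ref{sec:rltl}).
\end{itemize}
None of the three classical theorems is assumed, and neither is any lemma of
\cite{VBES23}. Sections~\ref{sec:prelim} and~\ref{sec:tt} fix notation.
Section~\ref{sec:related} attributes the ideas, and Sections~\ref{sec:future}
and~\ref{sec:conclusion} close the paper. The appendix proves Brzozowski's
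lemma and checks that the optional rewrite rules of \cite{VBES23} are harmless.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Boolean Algebras and Boolean Combinations}

Fix a nonempty alphabet $\D$ and an \emph{effective Boolean algebra} $\A$ over
it. This is a set of \emph{predicates} $\alpha$ with denotations
$\den{\alpha}\subseteq\D$. It contains $\bot$ and $\top$, denoting $\emptyset$
and $\D$, and has computable operations $|$, $\&$ and $!$, denoting union,
intersection and complement. Satisfiability is decidable.

$\Bp(Q)$ is the set of formulas built from elements of $Q$ and the constants
$\bot,\top$ with $\lor$ and $\land$. A set $X\subseteq Q$ \emph{satisfies}
$b\in\Bp(Q)$ if $b$ is true when exactly the members of $X$ are true. We write
$b\cong b'$ for propositional equivalence. The disjunctive normal form
$\DNF(b)$ is a finite set of subsets of $Q$, and $X$ satisfies $b$ iff $X$
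contains a member of $\DNF(b)$. In particular $\DNF(\top)=\{\emptyset\}$. For a
statement $P$, let $[P]$ be $\top$ if $P$ holds and $\bot$ otherwise.

\subsection{Finite and Infinite Words}

For $w=w_0w_1\cdots\in\D^\omega$, let $w_{<i}$ and $w_{\le i}$ be its prefixes
of lengths $i$ and $i+1$, and let $w_{\ge i}=w_iw_{i+1}\cdots$. The empty word
is $\epsilon$. We use $\FL$ for languages of finite words and $\Lang$ for
languages of infinite words.

\section{Transition Terms}
\label{sec:tt}

A \emph{transition term} is either a \emph{leaf}, taken from some given set, or
$\ite{\alpha}{f}{g}$ with $f$ and $g$ transition terms. A letter $a$ selects a
leaf $f{\downarrow}a$ by taking the left branch at each test $\alpha$ with
$a\in\den{\alpha}$ and the right branch at the others. Branches that no letter
takes are deleted. Only two facts about terms are needed.
\begin{itemize}
\item[(T1)] For terms $f_1,\dots,f_n$ and any function $h$ on leaves, some term
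  has the leaf $h(f_1{\downarrow}a,\dots,f_n{\downarrow}a)$ for every $a$.
  To obtain it, nest the terms and apply $h$ at the bottom.
\item[(T2)] For a term $f$ and a set $K$ of leaves, some predicate denotes
  $\{a\mid f{\downarrow}a\in K\}$. To obtain it, replace each leaf $\ell$ by
  $[\ell\in K]$ and each $\ite{\alpha}{g}{g'}$ by
  $(\alpha\mathbin{\&}g)\mathbin{|}({!}\alpha\mathbin{\&}g')$.
\end{itemize}
We therefore define terms by giving their leaf for an arbitrary letter $a$. In
every case (T1) supplies the term itself.

\section{Alternating B\"uchi Automata Modulo $\A$}
\label{sec:abw}

An \emph{alternating B\"uchi automaton modulo $\A$}, or $\ABW$, is a tuple
$\M=(\A,Q,Q^0,\varrho,F)$. Here $Q$ is a finite set of states,
$Q^0\in\Bp(Q)$ is the initial combination, $F\subseteq Q$ is the set of
accepting states, and each $\varrho(q)$ is a transition term with leaves in
$\Bp(Q)$. We put $\varrho_a(q)=\varrho(q){\downarrow}a$ and extend $\varrho_a$
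to $\Bp(Q)$ by substitution. Nothing in this section requires $Q$ to be finite.

\subsection{Runs and Languages}

A \emph{run on $w$ from $q$} is a finitely branching $Q$-labelled tree with
root label $q$, such that the labels of the children of any depth-$i$ node with
label $p$ satisfy $\varrho_{w_i}(p)$.\footnote{In \cite{VBES23} the labels must
contain a member of the DNF, which is the same condition. Further children can
be pruned, so finite branching loses nothing.} The run is \emph{accepting} if
every infinite branch visits $F$ infinitely often. Let $\Lang_\M(q)$ be the set
of words with an accepting run from $q$. Extend $\Lang_\M$ to $\Bp(Q)$ by
reading $\lor,\land,\bot,\top$ as $\cup,\cap,\emptyset,\D^\omega$, and put
$\Lang(\M)=\Lang_\M(Q^0)$.

A depth-$i$ subtree of an accepting run on $w$ is an accepting run on
$w_{\ge i}$. Removing or adding a root shows that
\begin{equation}
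\label{eq:step}
aw\in\Lang_\M(b)\;\IFF\; w\in\Lang_\M(\varrho_a(b))
\end{equation}
when $b$ is a state. Both sides commute with $\lor$ and $\land$, so
(\ref{eq:step}) holds for all $b\in\Bp(Q)$.

$\M$ is \emph{nondeterministic}, or an $\NBW$, if $\land$ occurs neither in
$Q^0$ nor in $\varrho$. In that case we treat $\top$ as an accepting state that
loops on every letter, and read $Q^0$ and all leaves as sets of states. One
child per node then suffices, so a word is accepted iff it is read by a
\emph{path} that starts in $Q^0$ and visits $F$ infinitely often. A language is
\emph{$\omega_\A$-regular} if it is the language of an $\NBW$.

\subsection{Runs Along a Spine}

\begin{lma}[Spine]
\label{lma:spine}
Let $w\in\D^\omega$, and let $q_i\in Q$ and $e_i,c_i\in\Bp(Q)$ satisfy
\[
\varrho_{w_i}(q_i)\;\cong\; e_i\lor(c_i\land q_{i+1})\qquad\text{for all }i\ge0.
\]
Write $E_i$ for $w_{\ge i+1}\in\Lang_\M(e_i)$ and $C_i$ for
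$w_{\ge i+1}\in\Lang_\M(c_i)$. Then $w\in\Lang_\M(q_0)$ iff
\begin{itemize}
\item[(a)] for some $j$, $E_j$ holds and $C_i$ holds for all $i<j$; or
\item[(b)] $C_i$ holds for all $i$, and $q_i\in F$ for infinitely many $i$.
\end{itemize}
\end{lma}
\begin{proof}
Take an accepting run from $q_0$ and walk down from its root. At a depth-$i$
node labelled $q_i$, the children root accepting runs on $w_{\ge i+1}$. If
their labels satisfy $e_i$, then $E_i$ holds and we stop. Otherwise they
satisfy $c_i\land q_{i+1}$, so $C_i$ holds and we move to a child labelled
$q_{i+1}$. If the walk stops we have (a). If not, it is an infinite branch and
we have (b).

Conversely, form a chain of nodes labelled $q_0,q_1,\ldots$, ending at $q_j$ in
case (a) and infinite in case (b). Below each $q_i$ that has a successor in the
chain, attach accepting runs on $w_{\ge i+1}$ whose root labels satisfy $c_i$.
In case (a), do the same below $q_j$ for $e_j$. The result is a run. An
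infinite branch either enters an attached run or is the chain of case (b), so
it visits $F$ infinitely often.
\end{proof}

\section{Alternation Elimination}
\label{sec:ae}

Let $\M=(\A,Q,Q^0,\varrho,F)$ be an $\ABW$, with $Q$ finite. We recall the
symbolic form \cite{VBES23} of the breakpoint construction \cite{MH84} and
prove it correct from the definitions.

\subsection{The Automaton $\AEl(\M)$}

The states of the $\NBW$ $\AEl(\M)$ are pairs $s=\langle U,V\rangle$ of subsets
of $Q$, and $s$ is accepting iff $U=\emptyset$. Put $\All(s)=U\cup V$, and
divide it into the states that owe a visit to $F$ and the rest:
\[
(\Owe(s),\Rest(s))=
\begin{cases}
(U,V)&\text{if }U\ne\emptyset,\\
(V,\emptyset)&\text{if }U=\emptyset.
\end{cases}
\]
The successors of $s$ on $a$ are the pairs
\[
\langle X\setminus F,\;Y\cup(X\cap F)\rangle
\quad\text{with}\quad
X\in\DNF\bigl(\varrho_a({\textstyle\bigwedge}\Owe(s))\bigr),\quad
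Y\in\DNF\bigl(\varrho_a({\textstyle\bigwedge}\Rest(s))\bigr).
\]
The initial states are the pairs $\langle X\setminus F,X\cap F\rangle$ with
$X\in\DNF(Q^0)$. Unreachable pairs may be dropped.

\subsection{Correctness of $\AEl$}

\begin{thm}[Alternation elimination]
\label{thm:ae}
$\Lang_{\AEl(\M)}(s)=\bigcap_{q\in\All(s)}\Lang_\M(q)$ for every pair $s$.
Hence $\Lang(\AEl(\M))=\Lang(\M)$.
\end{thm}
\begin{proof}
\emph{Direction $\subseteq$.}
Let $s=s_0,s_1,\ldots$ be an accepting path on $w$ that uses the sets
$X_i,Y_i$, and let $q\in\All(s)$. Grow a tree from $q$: the children of a
depth-$i$ node are labelled by $X_i$ if its own label is in $\Owe(s_i)$, and by
$Y_i$ otherwise. Since $\All(s_{i+1})=X_i\cup Y_i$, the labels at depth $i$ lie
in $\All(s_i)$, and so the tree is a run.

Consider an infinite branch. Whenever $s_i$ is accepting, the label at depth
$i$ is in $\Owe(s_i)$. If the label at depth $j$ is in $\Owe(s_j)$ and the next
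label is not in $F$, then the next label is in $X_j\setminus F$. So $s_{j+1}$
is not accepting, and that label is in $\Owe(s_{j+1})$. The branch therefore
visits $F$ after each accepting $s_i$ and no later than the next one.

\emph{Direction $\supseteq$.}
Call $s$ \emph{good for $w$} if $w\in\Lang_\M(q)$ for all $q\in\All(s)$. We
show that from such an $s$ some path reads a nonempty prefix $w_{<k}$ and ends
in an accepting pair that is good for $w_{\ge k}$. Repeating this step forever
gives an accepting path.

Choose an accepting run on $w$ from each state of $\Owe(s)$. Call a node
\emph{pending} if the path to it, including the node but excluding the root,
has no label in $F$. Let $Z_i$ be the set of labels of pending nodes at depth
$i$. The pending nodes form finitely many finitely branching trees with no
infinite branch. By K\"onig's lemma, $Z_i=\emptyset$ for large $i$.

Starting from $s_0=s$, we maintain that $s_i$ is good for $w_{\ge i}$ and
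$\Owe(s_i)\subseteq Z_i$. The labels of the children of the pending depth-$i$
nodes together satisfy $\varrho_{w_i}(\bigwedge\Owe(s_i))$, so we can choose
$X$ among them. Each of these labels accepts $w_{\ge i+1}$. By (\ref{eq:step})
we can also choose $Y$ among the states that accept $w_{\ge i+1}$. The
resulting pair $s_{i+1}$ is good for $w_{\ge i+1}$, and its first component
$X\setminus F$ lies in $Z_{i+1}$. If this component is empty, we are done.
Otherwise it equals $\Owe(s_{i+1})$ and we continue. This ends at the latest
when $Z_{i+1}=\emptyset$.
\end{proof}

\section{LTL with Extended Regular Expressions Modulo $\A$}
\label{sec:rltl}

\subsection{Regular Expressions and Their Derivatives}

\emph{Regexes} are given by the grammar
\[
R,S\;::=\;\alpha\mid\eps\mid R\lor S\mid R\land S\mid R{\cdot}S\mid R^*\mid{\sim}R .
\]
Here $\FL(\alpha)=\den{\alpha}$ and $\FL(\eps)=\{\epsilon\}$, and the operators
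denote union, intersection, concatenation, star and complement in $\D^*$. We
write $\Null(R)$ if $\epsilon\in\FL(R)$. A regex is \emph{dead} if its language
is empty and \emph{alive} otherwise. The derivative $\partial_a$ commutes with
$\lor$, $\land$ and $\sim$, and is otherwise given by
\[
\begin{array}{l@{\qquad}l}
\partial_a\alpha=\eps\text{ if }a\in\den{\alpha},\text{ else }\bot,
&\partial_a\eps=\bot,\\[2pt]
\partial_a(R{\cdot}S)=(\partial_aR{\cdot}S)\lor\partial_aS\text{ if }\Null(R),
\text{ else }\partial_aR{\cdot}S,
&\partial_a(R^*)=\partial_aR{\cdot}R^*.
\end{array}
\]
For $u\in\D^*$, $\partial_uR$ results from applying the letters of $u$ in
order. The following lemma is due to Brzozowski \cite{Brz64}; the appendix
recalls its proof.

\begin{lma}[Regex derivatives]
\label{lma:brz}
$\FL(\partial_uR)=\{v\mid uv\in\FL(R)\}$. Up to associativity, commutativity
and idempotence of $\lor$, each $R$ has finitely many derivatives $\partial_uR$.
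\end{lma}

From now on, derivatives are simplified in any way that preserves their
languages and leaves each regex with finitely many of them. The lemma shows
that there is such a way.

\subsection{Formulas and Their Derivatives}

The formulas of $\RLTLp$ are
\[
\varphi,\psi\;::=\;\alpha\mid\varphi\lor\psi\mid\varphi\land\psi\mid\Next\psi
\mid\varphi\Until\psi\mid\varphi\Release\psi\mid R\eimpl\psi\mid R\uimpl\psi
\mid\wcl{R}\mid\nwcl{R}\mid R^\omega .
\]
The connectives $\lor$ and $\land$ have their usual meaning. We say that $\psi$
\emph{holds at $i$} if $w_{\ge i}\models\psi$, and define
\[
\begin{array}{l@{\;\;\IFF\;\;}l}
w\models\alpha & w_0\in\den{\alpha}\\
w\models\Next\psi & \psi\text{ holds at }1\\
w\models\varphi\Until\psi &
  \text{for some $j$, $\psi$ holds at $j$ and $\varphi$ at all $i<j$}\\
w\models\varphi\Release\psi &
  \text{for some $j$, $\varphi$ holds at $j$ and $\psi$ at all $i\le j$;
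  or $\psi$ holds at all $i$}\\
w\models R\eimpl\psi & \text{$\psi$ holds at some $j$ with $w_{\le j}\in\FL(R)$}\\
w\models R\uimpl\psi & \text{$\psi$ holds at every $j$ with $w_{\le j}\in\FL(R)$}\\
w\models\wcl{R} &
  \text{some $w_{<j}$ is in $\FL(R)$, or every $w_{\le j}$ extends to a word of $\FL(R)$}\\
w\models\nwcl{R} & w\not\models\wcl{R}\\
w\models R^\omega & w\in(\FL(R)\setminus\{\epsilon\})^\omega .
\end{array}
\]
Let $\Lang(\phi)=\{w\mid w\models\phi\}$. The derivative $\delta_a$ commutes
with $\lor$ and $\land$, and is otherwise given by
\begin{align*}
\delta_a\alpha&=[a\in\den{\alpha}]\\
\delta_a(\Next\psi)&=\psi\\
\delta_a(\varphi\Until\psi)&=\delta_a\psi\lor(\delta_a\varphi\land(\varphi\Until\psi))\\
\delta_a(\varphi\Release\psi)&=\delta_a\psi\land(\delta_a\varphi\lor(\varphi\Release\psi))\\
\delta_a(R\eimpl\psi)&=([\Null(\partial_aR)]\land\delta_a\psi)\lor(\partial_aR\eimpl\psi)\\
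\delta_a(R\uimpl\psi)&=([\lnot\Null(\partial_aR)]\lor\delta_a\psi)\land(\partial_aR\uimpl\psi)\\
\delta_a\wcl{R}&=[\Null(R)]\lor\wcl{\partial_aR}\\
\delta_a\nwcl{R}&=[\lnot\Null(R)]\land\nwcl{\partial_aR}\\
\delta_a(R^\omega)&=\delta_a(R\eimpl\Next R^\omega).
\end{align*}
Up to $\cong$, these are the leaves of the symbolic derivatives of
\cite{VBES23}. The predicate $\mathit{One}(R)$ used there holds of $a$ iff
$\Null(\partial_aR)$.

Identify the predicates $\bot,\top$ with the Boolean constants. Let $\M_\infty$
be the infinite automaton whose states are all other formulas that are not
disjunctions or conjunctions, with $\varrho_a=\delta_a$. Its accepting states
are
\[
\varphi\Release\psi,\qquad R\uimpl\psi,\qquad R^\omega,\qquad
\wcl{R}\text{ with $R$ alive},\qquad\nwcl{R}\text{ with $R$ dead}.
\]
Every formula is a positive Boolean combination of states. The automaton
$\M_\phi$ has initial combination $\phi$ and is the part of $\M_\infty$
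reachable from it, so $\Lang(\M_\phi)=\Lang_{\M_\infty}(\phi)$.\footnote{In
\cite{VBES23}, $\phi$ is a state even when it is a disjunction or conjunction.
By (\ref{eq:step}) this gives the same language. Leaves may also be simplified
there; the appendix shows that this changes no language.}

By inspection of the rules, each state of $\M_\phi$ is of one of three kinds:
a subformula of $\phi$; a subformula $R\eimpl\psi$, $R\uimpl\psi$, $\wcl{R}$ or
$\nwcl{R}$ with $R$ replaced by some $\partial_uR$; or
$\partial_uR\eimpl\Next R^\omega$ for a subformula $R^\omega$. Hence $\M_\phi$
is finite.

\subsection{$\omega$-Regularity Modulo Theories}

\begin{thm}[{$\omega_\A$-regularity of $\RLTLp$ \cite[Theorem~6]{VBES23}}]
\label{thm:main}\
\begin{enumerate}
\item A language $L\subseteq\D^\omega$ is $\omega_\A$-regular iff
  $L=\Lang(\phi)$ for some $\phi\in\RLTLp$.
\item $\Lang(\M_\phi)=\Lang(\phi)$ for every $\phi\in\RLTLp$.
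\end{enumerate}
\end{thm}

\begin{proof}[Proof of (2)]
Let $\M=\M_\infty$. We prove $\Lang_\M(\phi)=\Lang(\phi)$ by structural
induction. The cases $\lor$ and $\land$ are immediate, and the cases $\alpha$
and $\Next\psi$ follow from (\ref{eq:step}).

\emph{The six operators with a spine.}
Fix $w$, and put $\delta_i=\delta_{w_i}$ and $r_i=\partial_{w_{<i}}R$. Thus
$\Null(r_i)$ iff $w_{<i}\in\FL(R)$, and $r_i$ is alive iff $w_{<i}$ extends to
a word of $\FL(R)$. For an immediate subformula $\chi$ of $\phi$, the induction
hypothesis and (\ref{eq:step}) give
\begin{equation}
\label{eq:ih}
w_{\ge i+1}\in\Lang_\M(\delta_i\chi)\;\IFF\;\chi\text{ holds at }i.
\end{equation}
The derivative rules show that Lemma~\ref{lma:spine} applies to each row below,
with $q_0=\phi$.
\[
\begin{array}{llll}
\toprule
q_i & e_i & c_i & q_i\in F\\
\midrule
\varphi\Until\psi   & \delta_i\psi & \delta_i\varphi & \text{never}\\
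\varphi\Release\psi & \delta_i\varphi\land\delta_i\psi & \delta_i\psi & \text{always}\\
r_i\eimpl\psi & [\Null(r_{i+1})]\land\delta_i\psi & \top & \text{never}\\
r_i\uimpl\psi & \bot & [\lnot\Null(r_{i+1})]\lor\delta_i\psi & \text{always}\\
\wcl{r_i}  & [\Null(r_i)] & \top & \text{iff $r_i$ is alive}\\
\nwcl{r_i} & \bot & [\lnot\Null(r_i)] & \text{iff $r_i$ is dead}\\
\bottomrule
\end{array}
\]
We read the conclusion of the lemma through (\ref{eq:ih}). For $\Until$ and
$\eimpl$, case (b) is impossible and (a) is the definition of $w\models\phi$.
For $\uimpl$, case (a) is impossible and (b) is the definition. For $\Release$,
cases (a) and (b) are the two halves of the definition.

For $\wcl{R}$ the lemma says that some $r_j$ is nullable or infinitely many
$r_i$ are alive. For $\nwcl{R}$ it says that no $r_i$ is nullable and
infinitely many are dead. Derivatives of dead regexes are dead, so either all
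$r_i$ are alive or all but finitely many are dead. The two statements are
therefore $w\models\wcl{R}$ and its negation.

\emph{The operator $R^\omega$.}
Put $t_\epsilon=R^\omega$, and $t_u=\partial_uR\eimpl\Next R^\omega$ for
$u\ne\epsilon$. Then $\delta_at_u\cong t_\epsilon\lor t_{ua}$ if $ua\in\FL(R)$,
and $\delta_at_u\cong t_{ua}$ otherwise. So these states form a
nondeterministic automaton whose only accepting state is $t_\epsilon$. The
words on which a path can go from $t_\epsilon$ to its next visit to
$t_\epsilon$ are exactly the nonempty words of $\FL(R)$. Hence
$\Lang_\M(R^\omega)=(\FL(R)\setminus\{\epsilon\})^\omega$.
\end{proof}

\begin{proof}[Proof of (1)]
By (2) and Theorem~\ref{thm:ae}, $\Lang(\phi)$ is the language of the $\NBW$
$\AEl(\M_\phi)$.

Conversely, let $\N$ be an $\NBW$ with states $1,\dots,n$, initial set $I$ and
accepting set $F$. By (T2), some predicate $S^0_{pq}$ denotes the letters that
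lead from $p$ to $q$. For $1\le k\le n$ put
\[
S^k_{pq}=S^{k-1}_{pq}\lor
  \bigl(S^{k-1}_{pk}\cdot(S^{k-1}_{kk})^*\cdot S^{k-1}_{kq}\bigr).
\]
Cutting a path at its inner visits to $k$ shows, by induction on $k$, that
$\FL(S^k_{pq})$ consists of the nonempty words read by paths from $p$ to $q$
whose inner states are at most $k$. An accepting path visits some single
$f\in F$ infinitely often. Moreover, $w\models S\eimpl\Next\psi$ iff $w=uv$
with $\epsilon\ne u\in\FL(S)$ and $v\models\psi$. Therefore $\Lang(\N)$ is the
language of
\[
\bigvee_{p\in I,\;f\in F}\bigl(S^n_{pf}\eimpl\Next\,(S^n_{ff})^\omega\bigr).
\qedhere
\]
\end{proof}

Two properties that \cite{VBES23} proves separately now come for free: the
correctness of derivatives, here for positive formulas, and the fact that
states keep their logical meaning under $\AEl$.

\begin{cor}
Let $\phi\in\RLTLp$. Then $aw\models\phi$ iff $w\models\delta_a\phi$, and every
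state $s$ of $\AEl(\M_\phi)$ has the language $\Lang(\bigwedge\All(s))$.
\end{cor}
\begin{proof}
Substitute $\Lang_{\M_\infty}=\Lang$ into (\ref{eq:step}) and into
Theorem~\ref{thm:ae}.
\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph*{The theorem}
The closest work is \cite{VBES23}, which introduced transition terms in this
generality, $\RLTLp$, $\M_\phi$ and $\AEl$. A conference version, by Veanes,
Ball, Ebner and Zhuchko, appeared as \cite{VBEZ25}. Our numbering and our
comparisons refer to \cite{VBES23}; we have not examined the proofs of the
later version, and we know of no independent proof of the theorem.

\paragraph*{Derivatives and alternating automata}
Regex derivatives are due to Brzozowski \cite{Brz64}, and their symbolic form
to Stanford, Veanes and Bj{\o}rner \cite{SVB21}. The translation of LTL into
alternating automata goes back to \cite{MSS88,Vardi96}. Sulzmann and Thiemann
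\cite{ST17} rederive it from linear factors. For a constant spine,
Lemma~\ref{lma:spine} is the familiar analysis of a self-loop in a very weak
automaton \cite{LT00,GO01}. It is the counterpart, for runs, of the textbook
fact that until and weak until are the least and greatest solutions of one
expansion law \cite{BK08}. Using automata as temporal connectives is Wolper's
idea \cite{Wolper83}, and alternating automata for the regular operators of the
Property Specification Language are constructed in \cite{BFH05}. What we add is
that, once the spine may vary with the word, one lemma covers the LTL and the
regular operators together, with no use of duality.

\paragraph*{Alternation elimination}
The breakpoint construction is due to Miyano and Hayashi \cite{MH84}. Direction
$\subseteq$ of Theorem~\ref{thm:ae} and the use of K\"onig's lemma are
standard. The proofs of direction $\supseteq$ that we know work with memoryless
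runs. These are obtained by a separate rearrangement of the run tree
\cite{FS08}, or from the memoryless determinacy of games \cite{EJ91}, as in
\cite{KV01}. Restarts remove that step. Reasoning with the states that accept
the current suffix is not new: see \cite{BRV04,LSV23}, which use it for weak
automata. We have not seen the restart argument in print, although it may be
folklore.

\paragraph*{From automata to expressions}
The recursion for $S^k_{pq}$ is that of McNaughton and Yamada \cite{MY60}, and
cutting an accepting path at a recurring state is B\"uchi's argument
\cite{Buchi62}. The encoding by $\eimpl$ and $\Next$ is taken from
\cite{VBES23}. Using nonempty paths removes the case distinction on nullability
made there.

\section{Future Work}
\label{sec:future}

As in \cite{VBES23}, the theorem does not cover $\lnot R^\omega$. It would be
useful to have a derivative rule for this operator with an equally short
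correctness proof. We have not mechanized the present argument, and doing so is
a natural next step.

\section{Conclusion}
\label{sec:conclusion}

The $\omega$-regularity theorem for $\RLTLp$ follows from two elementary
observations about run trees. A run either leaves a spine or follows it
forever, and a run need only be followed as far as the next breakpoint. Neither
observation depends on the size of the alphabet, so working modulo $\A$ costs
only the two facts (T1) and (T2).

\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lma:brz}]
It suffices to prove the first claim for one letter $a$, which we do by
induction on $R$. The base cases are immediate, and the quotient by $a$
commutes with the Boolean operations. In a word of $\FL(R{\cdot}S)$, the first
letter belongs to the first factor unless that factor is empty. In a word of
$\FL(R^*)$, it belongs to the first nonempty factor.

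Let $\approx$ be the least congruence that makes $\lor$ associative,
commutative and idempotent. It preserves languages. It is also respected by
$\partial_a$, because $\partial_a$ distributes over $\lor$ and each rule uses
only the arguments, their derivatives and their nullability. So we may count
the classes of unsimplified derivatives, again by induction on $R$. The
derivatives of $\alpha$ and $\eps$ are among $\alpha,\eps,\bot$. For the
Boolean operators, $\partial_u$ acts on the arguments. Induction on $|u|\ge1$
shows that $\partial_u(R{\cdot}S)$ is congruent to a union of
$\partial_uR{\cdot}S$ and some regexes $\partial_vS$, and that
$\partial_u(R^*)$ is congruent to a union of regexes $\partial_vR{\cdot}R^*$.
These summands fall into finitely many classes, and the class of a union
depends only on the set of classes of its summands.
\end{proof}

\paragraph*{Optional rewrite rules}
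The leaves of $\M_\phi$ may be simplified in three ways in \cite{VBES23}.
Propositional simplification does not change the runs. Simplification of
regexes is already allowed in Section~\ref{sec:rltl}. The remaining rules
replace a state by a constant:
\begin{itemize}
\item for $r\in\{\bot,\eps\}$, $r\eimpl\psi$ becomes $\bot$ and $r\uimpl\psi$
  becomes $\top$;
\item $\wcl{\bot}$ becomes $\bot$ and $\nwcl{\bot}$ becomes $\top$;
\item for nullable $r$, $\wcl{r}$ becomes $\top$ and $\nwcl{r}$ becomes $\bot$.
\end{itemize}
Each rule replaces a valid formula by $\top$ or an unsatisfiable one by $\bot$.
Since $\Lang_{\M_\infty}=\Lang$, the next lemma shows that
Theorem~\ref{thm:main} holds whichever of these rules are applied.

\begin{lma}
Let $\M'$ arise from $\M$ by replacing, in leaves, some occurrences of states
with language $\D^\omega$ by $\top$, and some occurrences of states with empty
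language by $\bot$. Then $\Lang_{\M'}(q)=\Lang_\M(q)$ for every state $q$.
\end{lma}
\begin{proof}
An accepting run of $\M$ contains no state with empty language, so it is also
an accepting run of $\M'$. Conversely, take an accepting run of $\M'$. Below
each node, attach an accepting run of $\M$ on the remaining word from each
state that was replaced by $\top$ in the transition of that node. This gives a
run of $\M$. Each infinite branch is an old one or enters an attached run, so
the run is accepting.
\end{proof}

\end{document}
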